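\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title{\bf Sums and products of algebraic random matrices:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random matrix sequence is algebraic if the Stieltjes transform of its limiting eigenvalue distribution satisfies a polynomial equation. Rao and Edelman showed that sums and products of such matrices in generic position are again algebraic, and gave a rule for computing the new polynomial. We prove both statements directly from the definition of freeness. Unbounded supports, vanishing means and an indefinite factor are all allowed, and the proof needs neither the theory of the R and S transforms nor subordination. The substitution $x\mapsto x/(1+i\eps x)$ makes a matrix bounded, gives it a nonzero mean and keeps it algebraic. A geometric series then produces the polynomial equation, and the equation survives as $\eps\to0$.
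\end{abstract}

\section{Introduction}

We give a short proof of the closure theorem behind the polynomial method of Rao and Edelman \cite{RE}. The computation it justifies is easy to describe. Let $m(z)$ denote a Stieltjes transform, and put $t=m$ for sums and $t=-zm$ for products. Write the equations of the two given distributions as $P(t,u)=0$ and $Q(t,v)=0$, where $u$ and $v$ play the role of $z$. The equation of the result is found by eliminating $u$ and $v$ from
\[
z=u+v+\frac1t\quad\text{(sum)},\qquad\qquad z=\frac{t-1}{t}\,uv\quad\text{(product)}.
\]

For example, multiply a Wigner matrix by a Wishart matrix with parameter $1/2$. Here
\[
P=t^2+(1-t)u^2,\qquad Q=t^2+t+2(1-t)v .
\]
Elimination gives $4z^2(t-1)=t^2(t+1)^2$, that is,
\[
z^2m^4-2zm^3+m^2+4zm+4=0,
\]
as in \cite{RE}. If the first factor has the Cauchy distribution instead, then $P=t(u+i)-u$ and the answer is $t^2+t+2iz(1-t)=0$. In the first example one factor has mean zero, and in the second it has no mean at all. Our proof treats both in the same way.

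\subsection{Algebraic random matrices: definition and earlier proofs}

We write $A_N\mapsto\mu$ if the empirical eigenvalue distribution of $A_N$ converges weakly, in probability, to a non-random probability measure $\mu$ on $\R$.

\begin{definition}[Algebraic random matrices \cite{RE}]
The measure $\mu$, and any sequence $A_N\mapsto\mu$, are \emph{algebraic} if
\[
m_\mu(z)=\int\frac{d\mu(x)}{x-z},\qquad z\in\C^+,
\]
satisfies $L(m_\mu(z),z)=0$ for some nonzero polynomial $L$.
\end{definition}

We allow complex coefficients. Multiplying $L$ by its conjugate makes them real.

The proof in \cite{RE} quotes Voiculescu's formulas for the R and S transforms \cite{V86,V87} and then applies resultants. Those formulas were proved for compact supports and, in the case of the S transform, nonzero means. Each further case has its own theory. Unbounded supports were treated by Bercovici and Voiculescu \cite{BV}, and a vanishing mean by Rao and Speicher \cite{RS}. An arbitrary indefinite factor was treated only recently, by Arizmendi, Hasebe and Kitagawa \cite{AHK}. One may also eliminate variables from the subordination equations, in the manner of Lehner and Szpojankowski \cite{LS}. In full generality this rests on the existence theorems of \cite{Biane,AHK}. Anderson \cite{And} proved that all polynomials in free variables preserve algebraicity, but he works with moment sequences, which excludes examples such as the Cauchy distribution.

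Our observation is that none of these extensions is needed. A polynomial equation, unlike an inverse function, passes to the limit without any control of its domain. It is therefore enough to treat bounded variables with nonzero means, provided that we approximate without losing algebraicity. Truncation loses it, but a complex M\"obius map does not.

The bounded case (Lemma~\ref{lem:bounded}) is Haagerup's computation \cite[Section 3]{Haa}, see also \cite{Aag}, arranged to cover sums and products at once. The M\"obius map is the Yosida approximation of semigroup theory. Rank estimates of the kind used in Lemma~\ref{lem:limit} are standard, as is the fact that limits of algebraic functions of bounded degree are algebraic (see, e.g., \cite[Lemma C.1]{BN}). What we add is their combination. Its only input from random matrix theory is the asymptotic freeness of bounded matrices.

\subsection{Outline}

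Sections~\ref{sec:transforms} and~\ref{sec:operations} set up the transforms and the elimination. The closure theorem is stated and proved in Section~\ref{sec:main}. For completeness, Section~\ref{sec:rest} covers the other operations of \cite{RE}, largely by the arguments given there.

\section{Transform representations}\label{sec:transforms}

The additive and multiplicative cases run in parallel, with the following notation.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{l|c|c}
 & \text{additive} & \text{multiplicative}\\ \hline
\text{transform }\tau(z) & m(z) & -z\,m(z)\\
\text{value }t_0\text{ at infinity} & 0 & 1\\
\Phi(t,u,v) & u+v+1/t & uv(t-1)/t\\
T_\theta(t,u) & (1-\theta u)^2t-\theta(1-\theta u) & (1-\theta u)t+\theta u
\end{array}
\]
A polynomial $P(t,u)$ is \emph{admissible} if $P(t,0)\not\equiv0$. After cancelling powers of $u$, we see that $\mu$ is algebraic exactly when $P(\tau_\mu(u),u)=0$ for some admissible $P$.

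Let
\[
h_\theta(x)=\frac{x}{1+\theta x}.
\]
We use $\theta=i\eps$ with $\eps>0$ for general $\mu$, and also $\theta>0$ when $\mu$ is supported on $[0,\infty)$. In either case $h_\theta$ is bounded on the support. Let $\tau_{\mu,\theta}$ be the transform of the image of $\mu$ under $h_\theta$, which is analytic near infinity. With $w=u/(1-\theta u)$ we have
\[
\frac1{h_\theta(x)-u}=\frac{\theta}{1-\theta u}+\frac1{(1-\theta u)^2}\,\frac1{x-w},
\qquad\text{so}\qquad
\tau_\mu(w)=T_\theta\bigl(\tau_{\mu,\theta}(u),u\bigr).
\]
For large $|u|$ the point $w$ is near $-1/\theta$. There the equation $P(\tau_\mu(w),w)=0$ holds, by analytic continuation if $\theta>0$. Hence, with $d=\deg_uP$,
\begin{equation}\label{eq:mobius}
P_\theta\bigl(\tau_{\mu,\theta}(u),u\bigr)=0\ \text{ for large }|u|,
\qquad
P_\theta(t,u):=(1-\theta u)^d\,P\Bigl(T_\theta(t,u),\frac{u}{1-\theta u}\Bigr).
\end{equation}
This is a polynomial in $(\theta,t,u)$ with $P_0=P$. In particular, $P_\theta$ is admissible for small $\theta$.

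\section{Algebraic operations on polynomials}\label{sec:operations}

Let $P(t,u)$ and $Q(t,v)$ be admissible, with roots $u_i$ and $v_j$ in an algebraic closure of $\C(t)$. Define
\[
\boxed{\;(P*Q)(t,z)=\prod_{i,j}\bigl(z-\Phi(t,u_i,v_j)\bigr).\;}
\]
The product is symmetric in each set of roots, so it lies in $\C(t)[z]$. It is monic, hence nonzero, and $P*Q=Q*P$. Up to a change of variables, it is the resultant that \cite{RE} uses for sums and for products.

We say that a nonzero $F\in\C(t)[z]$ \emph{encodes} an analytic function $\tau$ if $\tau$ is constant or $F(\tau(z),z)\equiv0$. In both cases $\tau$ is algebraic. (The only measure with constant transform is $\delta_0$, in the multiplicative case.)

\begin{lemma}\label{lem:continuity}
Let $P,Q_k,Q$ be admissible, with $Q_k\to Q$ coefficientwise and of bounded degree. Let $\tau_k,\tau$ be analytic on $\C^+$, with $\tau_k\to\tau$ pointwise. If $P*Q_k$ encodes $\tau_k$ for every $k$, then $P*Q$ encodes $\tau$.
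\end{lemma}

\begin{proof}
We may assume that $\tau$ is nonconstant, and then so is $\tau_k$ for large $k$. Let $\Psi(t,u,z)$ be the solution $v$ of $\Phi(t,u,v)=z$, namely $z-u-1/t$ or $zt/(u(t-1))$. Since $\Phi$ is affine in $v$ and $u_i\ne0$,
\[
R_Q(t,z):=\prod_i Q\bigl(t,\Psi(t,u_i,z)\bigr)
\]
equals $P*Q$ times a nonzero element of $\C(t)$. Moreover, $R_Q$ is a polynomial in $z$ and the coefficients of $Q$. The coefficients of this polynomial lie in $\C(t)$ and depend only on $P$ and the degree bound. We can thus pass to the limit in $R_{Q_k}(\tau_k(z),z)=0$ whenever $\tau(z)$ avoids their finitely many poles.
\end{proof}

\section{Sums and products of algebraic random matrices}\label{sec:main}

\subsection{Preliminaries}

Let $\varphi$ be a continuous linear functional on a unital Banach algebra, with $\varphi(1)=1$. Elements $a$ and $b$ are \emph{free} if $\varphi(c_1\cdots c_k)=0$ whenever $k\ge1$, all $\varphi(c_j)=0$, and the $c_j$ come alternately from the closed unital algebras generated by $a$ and by $b$. For large $|z|$ we put $m_a(z)=\varphi((a-z)^{-1})$ and define $\tau_a$ as in the table. We write $\tr$ for the normalized trace and $'$ for the adjoint.

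\begin{proposition}[Asymptotic freeness]\label{prop:free}
Let $A_N\mapsto\mu$ and $B_N\mapsto\nu$ be real symmetric (or Hermitian) $N\times N$ matrices. Let $U_N$ be Haar orthogonal (or unitary) and independent of them. For bounded continuous $f,g:\R\to\C$ there are free elements $a,b$ with $\varphi(a^k)=\int f^k\,d\mu$ and $\varphi(b^k)=\int g^k\,d\nu$ such that
\[
\tr W\bigl(f(A_N),\,U_Ng(B_N)U_N'\bigr)\to\varphi\bigl(W(a,b)\bigr)
\]
in probability for every word $W$. These limits depend only on $f,g,\mu,\nu$.
\end{proposition}

This is Voiculescu's theorem \cite{V91} for bounded matrices, applied conditionally on $(A_N,B_N)$. See \cite[Section 4.3]{HP} for the unitary group and \cite[Section 5.1]{CS} for the orthogonal group.

\begin{theorem}[Closure under sums and products]\label{thm:main}
In the setting of Proposition~\ref{prop:free}, suppose that $\mu$ and $\nu$ are algebraic. Let
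\[
C_N=A_N+U_NB_NU_N'\qquad\text{or}\qquad C_N=A_N\,U_NB_NU_N',
\]
with $B_N\ge0$ in the second case. Then $C_N\mapsto\lambda$ for an algebraic measure $\lambda$ that depends only on $\mu$ and $\nu$. More precisely, if $P$ and $Q$ are admissible and $P(\tau_\mu(u),u)=Q(\tau_\nu(v),v)=0$ on $\C^+$, then $P*Q$ encodes $\tau_\lambda$.
\end{theorem}

\subsection{The bounded case}

\begin{lemma}\label{lem:bounded}
Let $a,b$ be free. Let $c=a+b$, or let $c=ab$ and assume $\varphi(a)\varphi(b)\neq0$. If $P$ and $Q$ are admissible and $P(\tau_a(u),u)=Q(\tau_b(v),v)=0$ near infinity, then $P*Q$ encodes $\tau_c$ near infinity.
\end{lemma}

\begin{proof}
We have $\tau_a(u)=t_0+\alpha/u+O(u^{-2})$, where $\alpha=-1$ or $\alpha=\varphi(a)$, and likewise for $b$. So for $t\ne t_0$ near $t_0$ we can solve
\[
\tau_a(u)=\tau_b(v)=t .
\]
The solutions $u(t)$, $v(t)$ have simple poles at $t_0$, and so does $z(t)=\Phi(t,u,v)$. Put
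\[
\begin{array}{llll}
p=(a-u)^{-1}, & q=(b-v)^{-1}, & D=a+b-z & \text{(additive)},\\[2pt]
p=u(u-a)^{-1}, & q=v(v-b)^{-1}, & D=1-ab/z & \text{(multiplicative)}.
\end{array}
\]
Then $\tau_c(z)=\varphi(D^{-1})$, and $x=p-t$ and $y=q-t$ satisfy $\varphi(x)=\varphi(y)=0$. By the choice of $z$, the element $pDq$ equals
\[
p+q-\frac{pq}{t}\qquad\text{or}\qquad pq-\frac{t}{t-1}(p-1)(q-1),
\]
respectively. Substituting $p=t+x$ and $q=t+y$ gives, in both cases,
\[
pDq=t-\frac{xy}{t-t_0}.
\]
The norms of $x$ and $y$ are $O(|t|^2)$ in the additive case and $O(|t-1|)$ in the multiplicative case. Hence $\|xy\|<|t(t-t_0)|$ near $t_0$, and
\[
D^{-1}=q\,(pDq)^{-1}p=\sum_{k\ge0}\frac{(t+y)(xy)^k(t+x)}{t^{k+1}(t-t_0)^k}.
\]
Apart from the constant $t$, every term of the expanded sum is a multiple of a nonempty alternating word in $x$ and $y$. By freeness, $\tau_c(z(t))=t$.

Since $u(t)$ and $v(t)$ are roots of $P(t,\cdot)$ and $Q(t,\cdot)$, we also have $(P*Q)(t,z(t))=0$. The points $z(t)$ fill a punctured neighborhood of infinity, which proves the lemma.
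\end{proof}

\subsection{Regularization}

Write $A=A_N$ and $B=U_NB_NU_N'$. For $\eps,\delta\in[0,1]$ define
\[
C_N^{\eps,\delta}=h_{i\eps}(A)+h_{i\delta}(B)
\qquad\text{or}\qquad
C_N^{\eps,\delta}=h_\delta(B)^{1/2}\,h_{i\eps}(A)\,h_\delta(B)^{1/2},
\]
and let $m_N^{\eps,\delta}(z)=\tr(C_N^{\eps,\delta}-z)^{-1}$. The Hermitian matrix $C_N^{0,0}$ has the same eigenvalues as $C_N$. Since $\im h_{i\eps}\le0$ on $\R$, each $C_N^{\eps,\delta}$ has negative semidefinite imaginary part. Therefore
\begin{equation}\label{eq:resolvent}
\|(C_N^{\eps,\delta}-z)^{-1}\|\le 1/\im z,\qquad z\in\C^+ .
\end{equation}
For $\eps,\delta>0$, let $a,b$ be the free elements given by Proposition~\ref{prop:free} for $f=h_{i\eps}$ and for $g=h_{i\delta}$ or $g=h_\delta$. (In the last case set $g=0$ on the negative axis.) Let $c=a+b$ or $c=ab$.

\begin{lemma}\label{lem:limit}
The functions $m_N^{\eps,\delta}(z)$ converge in probability to a limit $m^{\eps,\delta}(z)$ that depends only on $\mu,\nu$, is analytic in $z\in\C^+$, and is continuous in $(\eps,\delta)\in[0,1]^2$. For positive rational $\eps,\delta$ it equals $m_c(z)$ when $|z|$ is large. Moreover, $C_N\mapsto\lambda$, where $m_\lambda=m^{0,0}$.
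\end{lemma}

\begin{proof}
Convergence in probability can be tested along subsequences. We may therefore assume that the two eigenvalue distributions converge almost surely, as do the countably many traces in Proposition~\ref{prop:free} for positive rational $\eps,\delta$. Fix a sample point at which all of them converge.

For such $\eps,\delta$ the matrices $C_N^{\eps,\delta}$ are uniformly bounded and their moments tend to those of $c$. Thus $m_N^{\eps,\delta}(z)\to m_c(z)$ for large $|z|$. By \eqref{eq:resolvent} and Vitali's theorem, $m_N^{\eps,\delta}$ converges on all of $\C^+$.

Given $\eta>0$, choose $K$ so that, for large $N$, each of $A$ and $B$ has at most $\eta N$ eigenvalues outside $[-K,K]$. Replace those eigenvalues by $0$, and mark the resulting objects with hats. Then $C_N^{\eps,\delta}-\widehat C_N^{\eps,\delta}$ has rank at most $3\eta N$, and so does the difference of the resolvents. Both resolvents obey \eqref{eq:resolvent}, so
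\[
\bigl|m_N^{\eps,\delta}(z)-\widehat m_N^{\eps,\delta}(z)\bigr|\le 6\eta/\im z\qquad\text{for all }\eps,\delta\in[0,1].
\]
The truncated matrices $\widehat C_N^{\eps,\delta}$ are norm continuous in $(\eps,\delta)$, uniformly in $N$. By \eqref{eq:resolvent} and the resolvent identity, the $\widehat m_N^{\eps,\delta}(z)$ are equicontinuous in $(\eps,\delta)$. Since $\eta$ is arbitrary, convergence extends from the positive rationals to $[0,1]^2$, and the limit is continuous there. In particular, the limit is determined by $\mu$ and $\nu$. It is analytic in $z$ by \eqref{eq:resolvent}.

Finally, $\|\widehat C_N^{0,0}\|\le 2K+K^2$, so at most $3\eta N$ eigenvalues of $C_N^{0,0}$ exceed this bound in modulus. The eigenvalue distributions are therefore tight, and convergence of their Stieltjes transforms gives weak convergence to a probability measure $\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

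Let $\tau^{\eps,\delta}$ be the transform corresponding to $m^{\eps,\delta}$. Take $\eps,\delta$ small, positive and rational. Put $\theta=i\delta$ in the additive case and $\theta=\delta$ in the multiplicative case.

In the multiplicative case we must check the means. If $\mu$ or $\nu$ is $\delta_0$, then $\varphi((ab)^k)=0$ for all $k\ge1$. Hence $\tau^{\eps,\delta}\equiv1$, so $\tau_\lambda\equiv1$ and we are done. Otherwise
\[
\im\varphi(a)=-\int\frac{\eps x^2}{1+\eps^2x^2}\,d\mu(x)<0,\qquad
\varphi(b)=\int\frac{x}{1+\delta x}\,d\nu(x)>0 .
\]

By \eqref{eq:mobius}, Lemma~\ref{lem:bounded} now applies to the polynomials $P_{i\eps}$ and $Q_\theta$. It shows that $P_{i\eps}*Q_\theta$ encodes $\tau^{\eps,\delta}$ for large $|z|$, and hence on $\C^+$. Let $\delta\to0$. By Lemmas~\ref{lem:continuity} and~\ref{lem:limit}, $P_{i\eps}*Q=Q*P_{i\eps}$ encodes $\tau^{\eps,0}$. Now let $\eps\to0$. By the same lemmas, $Q*P=P*Q$ encodes $\tau^{0,0}=\tau_\lambda$. \qed

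\medskip
The two limits $\lambda$ are the free convolutions $\mu\boxplus\nu$ and $\mu\boxtimes\nu$, so we obtain the following.

\begin{corollary}
Algebraic distributions form a semigroup under $\boxplus$, and those on $[0,\infty)$ form a semigroup under $\boxtimes$. If $B_N$ is orthogonally or unitarily invariant and independent of $A_N$, then $U_N$ may be omitted in Theorem~\ref{thm:main}.
\end{corollary}

\begin{remark}[Products with real eigenvalues]
In \cite{RE} the product is only required to have real eigenvalues. This is no more general than our hypothesis. Suppose both factors are indefinite. Align them on an invariant plane on which both are indefinite, and rotate one of them in that plane. The $2\times2$ block of the product has constant positive determinant, and its trace changes sign. So nonreal eigenvalues occur for an open set of $U_N$.

One factor must therefore be semidefinite. Exchanging the factors or changing both signs reduces to $B_N\ge0$. If different reductions are needed along different subsequences, the limits agree. Indeed, each depends only on $\mu,\nu$, and all of them can be computed from the same diagonal matrices of quantiles of $\mu$ and $\nu$.
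\end{remark}

\section{The remaining operations}\label{sec:rest}

The other operations in \cite{RE} are changes of variable or consequences of Theorem~\ref{thm:main}. For matrices with general i.i.d.\ entries we use the same published limit theorems as \cite{RE}.

\begin{proposition}\label{prop:gauss}
Let $G$ be $N\times n$ with $N/n\to c>0$, where the entries of $\sqrt n\,G$ are i.i.d.\ with a fixed law of mean $0$ and variance $1$. Let $A_N\mapsto\mu$ almost surely, and let $G$, $A_N$ (or $X$) and $T$ below be independent. Each of the following matrices has an almost sure limiting distribution. Its Stieltjes transform $m=m(z)$ satisfies $m_\mu(\tilde z)=\tilde m$ whenever $\tilde z\in\C^+$.
\begin{enumerate}
\item $A_N+GTG'$, with $T$ diagonal and $T\mapsto\sum_{j=1}^k p_j\delta_{\lambda_j}$ almost surely \cite{SB}:
\[
\tilde m=m,\qquad \tilde z=z-\sum_j\frac{p_j\lambda_j}{1+c\lambda_jm}.
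\]
\item $A_NGG'$, with $A_N\ge0$ \cite{Sil}:
\[
\tilde m=\alpha m,\qquad\tilde z=z/\alpha,\qquad\alpha=1-c-czm.
\]
\item $(X+\sqrt s\,G)(X+\sqrt s\,G)'$, with $XX'=A_N$ and $s>0$ \cite{DS}:
\[
\tilde m=m/\beta,\qquad\tilde z=\beta^2z+\beta s(c-1),\qquad\beta=1+scm.
\]
\end{enumerate}
\end{proposition}

\begin{theorem}
Assume that all ratios of dimensions have finite positive limits. If $A$ and $B$ are algebraic sequences, then so are the following.
\begin{enumerate}
\item[(a)] $h(A)$, for a real rational function $h$ with no pole at an eigenvalue of $A$ or at an atom of its limit $\mu$. This includes M\"obius maps and the square.
\item[(b)] $\diag(A,B)$; the matrix $X'X$, if $A=XX'$; and the matrix $E$, if $A=\diag(E,\alpha I)$.
\item[(c)] The three matrices in Proposition~\ref{prop:gauss}.
\item[(d)] The upper left corner of $UAU'$, with $U$ Haar and independent of $A$; and $A^{1/2}GBG'A^{1/2}$, with $A,B\ge0$, $G$ Gaussian, and all three independent.
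\end{enumerate}
\end{theorem}

\begin{proof}
Algebraic functions are closed under field operations and composition, and an equation valid on an open subset of $\C^+$ is valid on all of it.

(a) The limit is the image of $\mu$ under $h$, which we may take to be nonconstant. For $z$ in a small disc in $\C^+$ free of critical values, the roots $w_j(z)$ of $h(w)=z$ are simple, nonreal and algebraic. Partial fractions give the Stieltjes transform as
\[
\frac1{h(\infty)-z}+\sum_j\frac{m_\mu(w_j)}{h'(w_j)} .
\]
Here $m_\mu$ is algebraic on the lower half-plane too, by conjugation.

(b) In each case the new eigenvalue distribution is an affine combination of the given ones and a point mass, with convergent weights. The same then holds for the limiting Stieltjes transforms.

(c) As $z\to i\infty$ we have $m\to0$ and $zm\to-1$, so $\tilde z/z\to1$. Thus $\tilde z\in\C^+$ on an open set. Each substitution $(m,z)\mapsto(\tilde m,\tilde z)$ is birational. This is clear in the first case, follows from $\tilde m\tilde z=mz$ in the second, and follows from $m=\tilde m/(1-sc\tilde m)$ in the third. So if $L$ is a polynomial for $\mu$, the numerator of $L(\tilde m,\tilde z)$ is a nonzero polynomial satisfied by $m$.

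(d) Up to a zero block, the corner has the eigenvalues of $AU'\Pi U$, where $\Pi$ is a coordinate projection. Apply Theorem~\ref{thm:main} and (b). For the second matrix, $G'G$ is invariant, and it is algebraic by (c) and (b). Theorem~\ref{thm:main} shows that $B^{1/2}G'GB^{1/2}$ is algebraic, and hence so is $GBG'$ by (b). The latter is invariant, so Theorem~\ref{thm:main} applies once more.
\end{proof}

The recursions of \cite{RE} for moments and free cumulants follow as they do there. If all moments of an algebraic $\mu$ exist, they give the asymptotic expansion of $m_\mu$ at $i\infty$, and this formal series satisfies the same polynomial equation as $m_\mu$. Reversion only exchanges the two variables, so the free cumulant series is algebraic as well. The coefficients of an algebraic series satisfy a linear recursion of finite depth with polynomial coefficients \cite[Section 6.4]{Sta}.

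\end{document}
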